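\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fT}{\widetilde{\mathfrak R}}
\newcommand{\fS}{\mathfrak S^{1/r,\mathbf m}_{g,n}}
\newcommand{\fSbar}{\overline{\mathfrak S}^{1/r,\mathbf m}_{g,n}}
\newcommand{\Mct}{\mathfrak M^{\mathrm{ct}}_{g,n}}
\newcommand{\bm}{\mathbf m}
\newcommand{\co}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{nb}[theorem]{Note}

\begin{document}
\setcounter{tocdepth}{2}

\title[Components of spin curve moduli]{An algebraic count of the
components of the moduli of higher spin curves}
\author{Claude}
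\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short algebraic proof of Jarvis's theorem on the
irreducible components of the moduli of pointed $r$-spin curves and of
its compactification, for all genera and types and in every
characteristic prime to $r$.

The marked points are removed by the universal property of the Jacobian.
In genus two this leaves only the sixteen theta characteristics. All
higher genera follow by splitting off an elliptic tail, and the one
numerical fact needed for the induction is that $4$ does not divide $6$.
The argument takes place over the given field. It uses neither mapping
class groups nor the properness of the compactification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we count the components of the stack $\fS$ of $r$-spin
curves of type $\bm=(m_1,\dots,m_n)$, whose objects are smooth pointed
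curves $(C,p_1,\dots,p_n)$ of genus $g$ with a line bundle $L$ and an
isomorphism $L^{r}\cong\omega_C(-\sum m_ip_i)$. Jarvis \cite{jarvis}
constructed a compactification $\fSbar$ and determined the components of
both stacks. For $g\ge2$ there are two if $r$ and all the $m_i$ are even,
and one otherwise. For $g=1$ there is one for each divisor of
$\gcd(r,m_1,\dots,m_n)$. Our goal is a simpler proof of this result,
which is Theorem~\ref{main} below.

The proof in \cite{jarvis} begins over $\mathbb C$. It combines Sipe's
topological description of roots \cite{sipe}, generators of the Torelli
group, and Cornalba's result for $r=2$ \cite{cornalba}. The shortest later
arguments we know are those of Geiges and Gonzalo \cite{gg} and of
Randal-Williams \cite{rw}; see \cite[\S1]{rs} for further references. They
give a root $2g$ winding-number coordinates, work out how Dehn twists
change these coordinates, and reduce to a normal form. This counts orbits
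of a mapping class group. To obtain Theorem~\ref{main} one must still
identify that action with the monodromy of the moduli problem, and then
carry the count to characteristic $p$ by means of a compactification that
is smooth and proper over $\ZZ[1/r]$. The proof given here needs none of
these three steps: there are no twist formulas, no comparison with
topology, and no change of characteristic.

\subsection{Overview and Outline}

\subsubsection{Roots}
Section~\ref{roots} is preparatory. Roots form a finite \'etale cover of
the moduli of curves of compact type, and a root on such a curve is just a
root on each component. This rests on the standard extension of the
Abel--Jacobi section \cite[\S4]{mw}, \cite[\S3]{dudin}; for roots on nodal
curves in general see \cite{ccc,chiodo}. We also check from the definition
that $\fSbar$ has the same components as $\fS$. The check is the lifting
step of the deformation theory in \cite{jarvis,aj}, and we give it in
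full. The construction of $\fSbar$ is not our subject. We take its
existence as a Deligne--Mumford stack of finite type with a coarse space
(see \cite[\S1]{aj}) as part of the statement of the theorem.

\subsubsection{Components}
Section~\ref{components} contains the count. Proposition~\ref{forget}
removes the marked points and replaces $r$ by a divisor of $2g-2$. In
genus two this forces $r\le2$. For $g\ge3$ we use a single curve
$A\cup E\cup E'$, a chain in which $E$ and $E'$ are elliptic. Varying
$E\cup E'$ brings the root on $E'$ to a fixed value, and the inductive
hypothesis applies to $A\cup E$.

Degeneration to genus at most two is Cornalba's method for $r=2$
\cite[Lemma~6.3]{cornalba}, and that is the closest earlier argument. We
do not assume his result. Adjacent pairs in a chain of elliptic curves are
used similarly, for points of order two, in \cite{hpbn}. Fixing one tail
at a time parallels the treatment of handles in \cite{gg,rw}.
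Proposition~\ref{forget} is an algebraic counterpart of the translations
by $m_iJ[r]$ that Jarvis obtains from bounding pairs, and its proof adapts
the classical one that $[s]:J\to J$ stays connected over the curve
\cite[\S9]{milne}. The contribution here is to combine that reduction with
the counting argument of Lemma~\ref{slice}, so that the induction works
for every $r$ without computing any monodromy in genus $g\ge2$. In genus
one the reduction leads to Igusa's theorem on modular curves, of which we
include a proof.

\subsection{Conventions and Background}

Until Section~\ref{fields} the ground field $k$ is algebraically closed
and $r$ is invertible in $k$. We assume that $r$ divides $2g-2-\sum m_i$,
since otherwise there are no spin curves. The connected components of a
smooth stack are irreducible, and they correspond to those of any dense
open substack. We call them simply \emph{components}, and write $\pi_0$
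for the set of them.

Besides the basic properties of Jacobians and of the Tate curve, we use
two classical results, both of which are also used in \cite{jarvis}.

\begin{fact}[Deligne--Mumford \cite{dm}, Knudsen \cite{knudsen}]\label{DM}
The stack $\overline{\fM}_{g,n}$ over $k$ is smooth and irreducible. Any
infinitesimal deformations of the nodes of a stable pointed curve are
induced by a deformation of the curve.
\end{fact}

\begin{fact}[Mumford \cite{mumford}]\label{parity}
In characteristic other than $2$, the parity of $h^0(C,\theta)$ is locally
constant in families of smooth curves with a theta characteristic
$\theta$. Both parities occur on every curve of positive genus.
\end{fact}

\section{Roots on Smooth and Nodal Curves}\label{roots}

\subsection{Smooth Curves}

\begin{defn}
Let $\fR^r_g(\bm)$ be the stack of smooth $n$-pointed curves $C$ of genus
$g$ with a point $L$ of the Picard scheme satisfying
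$L^r=\omega_C(-\sum m_ip_i)$. When $n=0$ we write $\fR^r_g$.
\end{defn}

Multiplication by $r$ on a Jacobian is finite and \'etale, so
$\fR^r_g(\bm)$ is finite and \'etale of degree $r^{2g}$ over $\fM_{g,n}$.
We allow $(g,n)=(1,0)$ here, in which case both are smooth Artin stacks.
The map $\fS\to\fR^r_g(\bm)$ is a $\mu_r$-gerbe, so these two stacks have
the same components.

\subsection{Curves of Compact Type}

In this subsection $n\ge1$ and $\sum m_i=2g-2$. We call $m_i$ the
\emph{weight} of $p_i$. Let $\Mct\subset\overline{\fM}_{g,n}$ be the open
substack of curves whose nodes are all separating. Line bundles of degree
zero on every irreducible component form an abelian scheme $\mathcal J$
over $\Mct$. Its fibre at $X$ is the product of the Jacobians of the
components of $X$.

A node $\nu$ cuts $X$ into two halves. If a half has genus $h$ and
contains the $p_i$ with $i\in I$, give its branch at $\nu$ the weight
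\[
m_\nu=2h-2-m_I,\qquad\text{where } m_I=\textstyle\sum_{i\in I}m_i .
\]
The two weights at a node add up to $-2$. For $1\notin I$, let $D_{h,I}$
be the divisor swept out by the halves of type $(h,I)$ in the universal
curve, which is a smooth stack. Put
\[
K=\omega\Bigl(-\sum_i m_ip_i+\sum_{h,I}(2h-1-m_I)D_{h,I}\Bigr).
\]
On a fibre, each node $\nu$ of type $(h,I)$ contributes to $\co(D_{h,I})$
the divisor $-\nu$ on the half of that type and $+\nu$ on the other half.
It contributes $+\nu$ to $\omega$ on both. So on an irreducible component
$Y$ of a fibre,
\begin{equation}\label{K}
K|_Y=\omega_Y\Bigl(-\sum_{p_i\in Y}m_ip_i-\sum_{\nu\in Y}m_\nu\,\nu\Bigr).
\end{equation}
Here $-m_\nu=2h'-m_{I'}$, where $(h',I')$ is the type of the half not
containing $Y$. Hence $K|_Y$ has degree $2g-2-\sum m_i=0$, and $K$ is a
section of $\mathcal J$.

\begin{defn}
Let $\fT^r_g(\bm)\subset\mathcal J$ be the inverse image of the section
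$K$ under multiplication by $r$, and let $R^r(X)$ be its fibre over a
pointed curve $X$. For $x,x'\in R^r(X)$, write $x\sim x'$ if they lie in
the same component of $\fT^r_g(\bm)$.
\end{defn}

\begin{lemma}\label{glue}
\begin{enumerate}
\item The components of $\fT^r_g(\bm)$ correspond to those of
$\fR^r_g(\bm)$. Each meets every fibre $R^r(X)$, in a number of points
independent of $X$.
\item If a node cuts $X$ into $X_1$ and $X_2$, each marked at the node
with the weight of its branch, then $R^r(X)=R^r(X_1)\times R^r(X_2)$.
If $x_1\sim x_1'$ and $x_2\sim x_2'$, then $(x_1,x_2)\sim(x_1',x_2')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stack $\fT^r_g(\bm)$ is finite and \'etale over $\Mct$, which is
smooth and irreducible, and its restriction to $\fM_{g,n}$ is
$\fR^r_g(\bm)$. This gives (1).

A node of $X_j$ has the same weights in $X_j$ as in $X$, because one of
its two halves is the same in both curves. By \eqref{K}, the point $K$ for
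$X$ is therefore the pair of the points $K$ for $X_1$ and $X_2$. This
gives the product decomposition. Now fix $(X_2,x_2)$ and let $(X_1,x_1)$
vary. Gluing is a morphism from the stack of all such $(X_1,x_1)$ to
$\fT^r_g(\bm)$, so it takes components into components. The same holds
with the indices exchanged.
\end{proof}

\subsection{Stable Curves}

We recall the definition of $\fSbar$. Away from the nodes, a spin
structure on a stable curve $X/T$ is an $r$th root of
$\omega(-\sum m_ip_i)$. At each node it is required to have the following
standard form, \'etale locally. There are a divisor $c$ of $r$, a unit
$u\in\ZZ/c$, an element $\tau\in\co_T$, and coordinates with $xy=\tau^c$.
Grade
\[
W=\co_T[z,w]/(zw-\tau)
\]
by $\ZZ/c$, with $\deg z=1$ and $\deg w=-1$, and put $x=z^c$, $y=w^c$.
Then $\Spec W_0$ is the coordinate chart. The root is $W_u$, and its $r$th
power maps by multiplication to $W_0$, which a local generator identifies
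with $\omega$. The case $c=1$ is that of a locally free root. Jarvis
records this structure by the sheaves $W_{ur/d}$ for $d\mid r$ and their
multiplication maps (a \emph{coherent net of roots}). Abramovich and
Jarvis \cite{aj} record it by a line bundle on $[\Spec W/\mu_c]$. The next
proof reads the same in either language.

\begin{proposition}\label{boundary}
The stack $\fSbar$ is smooth over $k$, and $\fS$ is dense in it.
\end{proposition}

\begin{proof}
Let $\Lambda'\to\Lambda$ be a surjection of Artin local $k$-algebras with
residue field $k$, and take a spin curve $X/\Lambda$. For each node $\nu$
choose an affine \'etale neighborhood $U_\nu$ in standard form, with one
point over $\nu$ and none over the other nodes. Lift its parameter $\tau$
arbitrarily to $\Lambda'$, and lift the generator of $\omega$. This lifts
$U_\nu$ with its standard structure. By Fact~\ref{DM} these local lifts
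come from a lift $X'$ of the pointed curve. Since $r$ is invertible, a
locally free $r$th root extends over a nilpotent thickening, uniquely up
to unique isomorphism. So the root extends to the complement of the nodes
in $X'$, and on $U_\nu\setminus\{\nu\}$ this extension is canonically the
standard one. The pieces glue to a spin structure on $X'$, which proves
smoothness.

Now take $\Lambda=k$ and $\Lambda'=k[t]/(t^{r+1})$, and lift every $\tau$
to $t$. Each node acquires an equation $xy=t^c$ with $t^c\neq0$. Thus the
smoothing parameter of each node is nonzero in the complete local ring of
$\fSbar$. That ring is a domain, so the product of these parameters, which
defines the boundary, is nonzero. Hence the boundary is nowhere dense.
\end{proof}

\section{Components of Spin Curve Stacks and Their Moduli}
\label{components}

\subsection{Relation Between the Pointed and Unpointed Spaces}

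Put $e=\gcd(r,m_1,\dots,m_n)$, and write $r=es$ and $m_i=ea_i$. Note that
$e$ divides $2g-2$.

\begin{proposition}\label{forget}
For $g\ge1$ the morphism
\[
F:\fR^r_g(\bm)\to\fR^e_g,\qquad
(C,p_1,\dots,p_n,L)\mapsto\bigl(C,\;L^s(\textstyle\sum a_ip_i)\bigr)
\]
is bijective on components.
\end{proposition}

\begin{proof}
The source and target are \'etale over $\fM_{g,n}$ and $\fM_{g,0}$, so $F$
is smooth, and in particular open. It is therefore enough to show that its
fibres are nonempty and connected. Let $J$ be the Jacobian of $C$. The
fibre over $(C,N)$ is the dense open subset, where the $p_i$ are distinct,
of
\[
Z=\bigl\{(p,L): p\in C^n,\ L^s=N(-\textstyle\sum a_ip_i)\bigr\}.
\]
The degree of $N(-\sum a_ip_i)$ is divisible by $s$, so $Z$ is a
$J[s]$-torsor over $C^n$. Thus $Z$ is smooth and nonempty, and we must
show that it is connected.

Choose $(o,L_0)\in Z$. Let $Z_0$ be the component through this point and
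$H\subset J[s]$ the stabilizer of $Z_0$, so that $Z_0/H=C^n$. Let
$\phi:J/H\to J$ be the isogeny induced by $[s]$. The map $Z_0\to J$ given
by $L\otimes L_0^{-1}$ descends to $f:C^n\to J/H$, with
\[
f(o)=0,\qquad \phi(f(p))=\textstyle\sum a_i\,[o_i-p_i].
\]
Let only $p_i$ vary, keeping $p_j=o_j$ for $j\ne i$. By the universal
property of the Jacobian, $f(p)=\psi_i([o_i-p_i])$ for a homomorphism
$\psi_i:J\to J/H$, and $\phi\psi_i=[a_i]$. So $[s],[a_1],\dots,[a_n]$ all
factor through $\phi$. Since $\gcd(s,a_1,\dots,a_n)=1$, the identity does
too. Hence $\phi$ has degree one, $H=J[s]$, and $Z_0=Z$.
\end{proof}

\subsection{Irreducibility}

Define
\[
\ell=\begin{cases}
1&\text{if } g=0,\\
\gcd(r,m_1,\dots,m_n)&\text{if } g=1,\\
\gcd(2,r,m_1,\dots,m_n)&\text{if } g\ge2,
\end{cases}
\]
and let $d(\ell)$ be the number of positive divisors of $\ell$.

\begin{theorem}[Jarvis]\label{main}
Suppose that $2g-2+n>0$ and that $r$ divides $2g-2-\sum m_i$. Over an
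algebraically closed field in which $r$ is invertible, each of $\fS$,
$\fSbar$, and their coarse moduli spaces is a disjoint union of $d(\ell)$
irreducible components. If $\ell=1$, they are irreducible over every field
in which $r$ is invertible.
\end{theorem}

A stack and its coarse space are homeomorphic. In view of
Proposition~\ref{boundary}, the first assertion thus says that
$\fR^r_g(\bm)$ has $d(\ell)$ components. For $g=0$ this stack is
$\fM_{0,n}$, which is irreducible.

\subsubsection{Genus at Least Two}

Here $\ell=\gcd(2,e)$ and $d(\ell)=\ell$, and by Proposition~\ref{forget}
we may count the components of $\fR^e_g$ instead. If $e$ is even, then
$N\mapsto N^{e/2}$ maps $\fR^e_g$ onto $\fR^2_g$, so there are at least
two by Fact~\ref{parity}. The upper bound is the following proposition,
applied to $\fR^e_g$.

\begin{proposition}\label{upper}
For $g\ge2$ and all $r$ and $\bm$, the stack $\fR^r_g(\bm)$ has at most
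$\gcd(2,r)$ components.
\end{proposition}

The proof needs two lemmas in genus two, of which the first is classical.

\begin{lemma}\label{two}
In characteristic other than $2$, the stack $\fR^2_2$ has two components,
of degrees $6$ and $10$ over $\fM_{2,0}$.
\end{lemma}

\begin{proof}
Every curve of genus two, with any numbering $w_1,\dots,w_6$ of its
Weierstrass points, occurs in the family $y^2=\prod_{i=1}^6(x-b_i)$. The
base of this family, the space of distinct $b_i$, is connected. The
nonzero $2$-torsion points of the Jacobian are the differences $w_i-w_j$.
So six theta characteristics have the form $\co(w_1)$ for a suitable
numbering, and the other ten have the form $\co(w_1+w_2-w_3)$. Each of the
two kinds thus fills out a connected family. The first has $h^0=1$ and the
second has $h^0=0$, so Fact~\ref{parity} separates them.
\end{proof}

\begin{lemma}\label{slice}
Let $E\cup E'$ consist of two elliptic curves meeting at a node, with one
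marked point, of weight $2$, on $E$. There is a $z_0\in R^r(E')$ such that
$R^r(E)\times\{z_0\}$ meets every component of $\fT^r_2(2)$.
\end{lemma}

\begin{proof}
If $r$ is odd then $e=1$, and there is only one component by
Proposition~\ref{forget}.

Suppose $r=2$. The cover $\fR^2_2(2)$ is the pullback of $\fR^2_2$ to
$\fM_{2,1}$. By Proposition~\ref{forget} and Lemmas~\ref{two}
and~\ref{glue}, there are two components, and they divide
$R^2(E)\times R^2(E')$ into sets of $6$ and $10$ points. Each slice
$R^2(E)\times\{z\}$ has $4$ points. Since $4$ does not divide $6$, some
slice meets both sets.

For any even $r$, consider the map $\fT^r_2(2)\to\fT^2_2(2)$ given by
$L\mapsto L^{r/2}$. On smooth curves it commutes with the maps $F$ to
$\fR^2_2$, so it is bijective on components. It maps $R^r(E)$ onto
$R^2(E)$ and $R^r(E')$ onto $R^2(E')$. We may therefore take for $z_0$ any
preimage of the element found for $r=2$.
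\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
We use induction on $g$. Proposition~\ref{forget} gives
\begin{equation}\label{reduce}
\pi_0\,\fR^r_g(\bm)=\pi_0\,\fR^e_g=\pi_0\,\fR^e_g(2g-2).
\end{equation}
If $g=2$, then $e$ divides $2$, and the claim follows from Fact~\ref{DM}
and Lemma~\ref{two}.

Let $g\ge3$. By \eqref{reduce} we may assume that $\bm=(2g-2)$. Take a
chain
\[
X=A\cup E\cup E',
\]
where $A$ is smooth of genus $g-2$ and carries the marked point, and $E$
and $E'$ are elliptic. By Lemma~\ref{glue}, every component of
$\fT^r_g(\bm)$ contains a point
\[
(x,y,z)\in R^r(A)\times R^r(E)\times R^r(E').
\]
Cut $X$ at its first node. The half $E\cup E'$ has one marked point, of
weight $2$, so Lemma~\ref{slice} gives $(y,z)\sim(y',z_0)$ for some $y'$.
By Lemma~\ref{glue}(2), $(x,y,z)\sim(x,y',z_0)$.

Now cut $X$ at its second node instead. Since $z_0$ is fixed,
Lemma~\ref{glue}(2) shows that the component of $(x,y',z_0)$ depends only
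on the component of $(x,y')\in R^r(A\cup E)$ in $\fT^r_{g-1}(2g-2,-2)$. By
induction there are at most $\gcd(2,r)$ of these.
\end{proof}

\subsubsection{Genus One}

Here $\ell=e$, and \eqref{reduce} still holds. It reduces us to
$\fR^e_1(0)$, the stack of elliptic curves with an $e$-torsion point. The
order of the point is locally constant, and every divisor of $e$ occurs.
So the count follows from the next lemma, due to Igusa \cite{igusa}. The
use of the Tate curve to prove it is standard; compare \cite{blv}.

\begin{lemma}
If $N$ is invertible in $k$, the stack of elliptic curves with a point of
exact order $N$ is connected.
\end{lemma}

\begin{proof}
As base point of $\fM_{1,1}$ take the Tate curve $E=\mathbb G_m/q^{\ZZ}$
over an algebraic closure of $k((q))$. Its discriminant is
$\Delta(q)=q+\cdots$ \cite[\S8.8]{km}. It suffices to show that the
monodromy group $G\subset GL(E[N])$ contains $SL(E[l^a])$ for each prime
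power $l^a$ exactly dividing $N$.

First, $G$ does not preserve $\mu_l\subset E[l]$. If it did, the universal
elliptic curve would have an \'etale isogeny
$\pi:\mathcal E\to\mathcal E'$ of degree $l$ extending the $l$th power map
$\mathbb G_m/q^{\ZZ}\to\mathbb G_m/q^{l\ZZ}$. The ratio
$\Delta(\mathcal E',\eta)/\Delta(\mathcal E,\pi^*\eta)$ does not depend on
the invariant differential $\eta$. It would be a unit of
$\Gamma(\fM_{1,1},\co)=k[j]$, hence constant. But on the Tate curve it is
$l^{12}\Delta(q^l)/\Delta(q)=l^{12}q^{l-1}+\cdots$.

So if $v$ generates $\mu_{l^a}$, there is a $\gamma\in G$ such that
$v,\gamma v$ is a basis of $E[l^a]$. Let $U\in G$ be the $(N/l^a)$th power
of the Galois automorphism $q^{1/N}\mapsto\zeta_Nq^{1/N}$. It acts
trivially on the part of $E[N]$ prime to $l$. On $E[l^a]$ it fixes $v$,
and $U-1$ has image $\langle v\rangle$. In our basis, $U$ and
$\gamma U\gamma^{-1}$ are therefore
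$\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$, with each
$*$ a unit. These generate $SL_2(\ZZ/l^a)$.
\end{proof}

\subsubsection{Other Ground Fields}\label{fields}

Finally, let $\ell=1$ and let $k$ be any field in which $r$ is invertible.
The two stacks are irreducible over $\bar k$. They map onto the
corresponding stacks over $k$ and onto their coarse spaces, so these are
irreducible too. This completes the proof of Theorem~\ref{main}. \qed

\begin{nb}
The proof also identifies the components. For $g=1$ they are distinguished
by the order of $L^{r/\ell}(\sum(m_i/\ell)p_i)$ in the Jacobian. For
$g\ge2$ and $\ell=2$ the same line bundle is a theta characteristic, and
they are distinguished by its parity.
\end{nb}

\end{document}
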